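\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\co{\colon\thinspace}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\CFDA}{\widehat{CFDA}}
\newcommand{\CFDD}{\widehat{CFDD}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\hocolim}{hocolim}

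\numberwithin{equation}{section}

\begin{document}

\title[Bordered $\widehat{HF}$ and families of Lefschetz fibrations]{Bordered Floer homology and families of Lefschetz fibrations with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brown showed that a cornered Lefschetz fibration induces a map of bordered Heegaard Floer bimodules, well-defined up to chain homotopy. We show that the homotopies can be chosen coherently to all orders over the moduli spaces of these fibrations, compatibly with horizontal and vertical gluing, and that the space of such choices is contractible. This yields an invariant of $k$-dimensional families of fibrations for every $k$. For each genus and each $k \geq 1$, we prove that this invariant vanishes identically in the two extremal summands of the bordered algebra and in no other summand. In particular, Brown's maps cannot be made strictly invariant.
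\end{abstract}

\maketitle

\section{Introduction}

Bordered Heegaard Floer homology, due to Lipshitz, Ozsv\'ath and Thurston \cite{LOT1, LOT2}, assigns a differential algebra to a parametrized surface and a type $DA$ bimodule $\CFDA(f)$ to a mapping cylinder $f$. In genus $g$ the algebra is a direct sum indexed by the number of strands $w \in \{0, \ldots, 2g\}$, which we call the weight. We fix $g \geq 1$, work in one weight at a time, and use coefficients in $\F$.

Brown \cite{Brown} added a four-dimensional layer to this theory. A cornered Lefschetz fibration, or CLF, is a Lefschetz fibration over a rectangle with nonseparating vanishing cycles, a framed section, and parametrizations along the two vertical edges. We take its critical values to be distinct. Its horizontal edges are mapping cylinders $f$ and $f'$. Brown's theorem is that a CLF $W$ induces a map
$$F_W \co \CFDA(f) \to \CFDA(f'),$$
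well-defined up to chain homotopy, and that the homotopy classes form a 2-functor.

The foundations have since been developed further. Lipshitz, Ozsv\'ath and Thurston proved a pairing theorem for polygons \cite{LOT5}. Hendricks and Lipshitz showed that graded equivalences between the bimodules of a mapping cylinder are unique up to homotopy \cite{HL}. Guth and Kang proved first order naturality of the bordered modules \cite{GK}, and Cohen identified composition of morphisms with a cobordism map \cite{Cohen}. These results concern homotopy classes of maps.

Our subject is the homotopies themselves. The fibrations equivalent to $W$ form a moduli space $\cH(W)$, which is a covering space of a configuration space of points in the rectangle. A path in $\cH(W)$ should give a chain homotopy, a disk should give a homotopy between homotopies, and so on, in a way that respects both kinds of gluing. We call such a system a \emph{coherent lift} of Brown's 2-functor. It is a functor of $(\infty,2)$-categories with values in graded bimodules; see Definition \ref{def:lift}.

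\begin{theorem} \label{thm:main}
In every genus and weight a coherent lift exists, and the space of coherent lifts is contractible. Consequently, for each CLF $W$ from $f$ to $f'$ there are canonical linear maps
$$\Phi_k \co H_k(\cH(W); \F) \to H_*\Mor\bigl(\CFDA(f), \CFDA(f')\bigr), \qquad k \geq 0.$$
The map $\Phi_0$ takes the class of a point to $F_W$. The maps $\Phi_k$ take vertical products of homology classes to compositions, and horizontal products to tensor products.
\end{theorem}

A family of CLF's with fixed edges over a closed $k$-manifold thus has an invariant, obtained by applying $\Phi_k$ to its fundamental class. Our second theorem determines when these invariants are trivial.

\begin{theorem} \label{thm:nonzero}
Let $g \geq 1$ and $k \geq 1$. If $0 < w < 2g$, there is a CLF $W$ of genus $g$ with $4k$ critical points, and a $k$-dimensional torus in $\cH(W)$, on which $\Phi_k$ is nonzero in weight $w$. If $w = 0$ or $w = 2g$, then $\Phi_k = 0$ for every CLF.
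\end{theorem}

So the hierarchy of homotopies in Theorem \ref{thm:main} carries information at every level, already in genus one. The proof also shows that, for $0<w<2g$, no choice of chain maps representing Brown's invariants makes every Hurwitz move an equality. Invariants of families are well established in gauge theory; see \cite{Konno}, and \cite{Ye} for an $\infty$-categorical instanton theory. We know of no earlier ones for four-manifolds in bordered Floer homology.

To prove Theorem \ref{thm:main}, we show by an index calculation that the map of a CLF with at most one critical point lies in a contractible component of the space of graded morphisms. We then show that the ways of cutting a CLF into such pieces form a contractible space. The use of rigidity to prove functoriality goes back to Khovanov \cite{Khovanov}, and vanishing in negative degrees was used to obtain higher coherence for Soergel bimodules in \cite{LMRSW}. Our decompositions are close to the contingency cells of Kapranov and Schechtman \cite{KS}.

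To prove Theorem \ref{thm:nonzero}, we use a theorem of Lekili and Perutz \cite{LP} to transfer the genus one problem to a cubic curve. We obtain a loop of fibrations from a line bundle on a rational surface which is trivial on the cubic, and show that its invariant is the obstruction to triviality on the first order neighborhood. The loop is modelled on the Lagrangian translations of Hacking and Keating \cite{HK}. Suitable conjugates of this loop then have nonzero products of every length.

\section{Graded bimodules}

In this section we set up the target of a coherent lift and list the results we need from bordered Floer homology. We use the language of $\infty$-categories as in \cite{HTT, HA}.

\subsection{Morphisms and higher homotopies}

For a pointed matched circle $Z$ of genus $g$, let $A_Z$ be the weight $w$ summand of its algebra. After a choice of refinement data, which we fix, $A_Z$ is graded by a group $G_Z$ \cite[Section 3.3]{LOT1}. This is a central extension of the first homology of the surface by an infinite cyclic group $\langle \lambda \rangle$, and its center is $\langle \lambda \rangle$. The differential multiplies gradings by $\lambda^{-1}$.

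A \emph{graded bimodule} is a differential $(A_Z, A_{Z'})$-bimodule $M = \bigoplus_{s \in S} M_s$, graded by a $(G_Z, G_{Z'})$-set $S$ on which the two actions of $\lambda$ agree. We take all bimodules to be semifree over the idempotents. Bar resolutions identify type $DA$ bimodules and their morphism complexes with these, up to homotopy equivalence, and take $\boxtimes$ to $\otimes$ \cite[Section 2]{LOT2}.

Cobordism maps need not cover maps of grading sets, so we use relations. Let $M$ and $N$ be graded by $S$ and $T$, and let $R \subset S \times T$ be invariant under both groups. Let $\Hom^k_R(M,N)$ be the space of bimodule maps $\phi$ with
$$\phi(M_s) \subset \sum_{(s,t) \in R} N_{\lambda^{-k} t} \qquad \text{for all } s \in S.$$
These spaces form a cochain complex, whose cohomology we denote by $\Ext^k_R(M,N)$. Let $\Map(M,N)$ be the disjoint union, over all $R$, of the simplicial vector spaces that correspond to $\tau_{\leq 0}\Hom_R(M,N)$ under the Dold--Kan equivalence. Then
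\begin{equation} \label{eq:pi}
\pi_k\bigl(\Map(M,N), (R,\phi)\bigr) = \Ext_R^{-k}(M,N), \qquad k \geq 1.
\end{equation}
Composing maps and relations gives a simplicial category, and hence an $\infty$-category $\cB(Z,Z')$. An \emph{ungraded} bimodule is one whose grading set is a point. Collapsing the grading sets is a functor.

\subsection{Compositions and tensor products}

The product $M \otimes_{A_{Z'}} M'$ is graded by $S \times_{G_{Z'}} S'$. Relations $R$ and $R'$ induce the relation consisting of all $([s,s'],[t,t'])$ with $(s,t) \in R$ and $(s',t') \in R'$. Since the relations are invariant, this operation commutes with composition. Hence $\otimes$ is an associative bifunctor on the ordinary categories whose morphisms are the pairs $(R, \phi)$ with $\phi$ a degree zero cycle.

These categories have cylinder objects, so $\cB(Z,Z')$ is their localization at the homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. The tensor product preserves homotopy equivalences, and so it passes to the localizations. We obtain a bi-semisimplicial space
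$$\cB_{p,q} = \coprod_{Z_0, \ldots, Z_p} \ \prod_{i=1}^p \Map\bigl(\Delta^q, \cB(Z_{i-1}, Z_i)\bigr).$$
Its points are arrays of morphisms with $p$ columns and $q$ rows. The inner face maps tensor adjacent columns or compose adjacent rows, and the outer face maps delete an outer column or row.

\subsection{The bordered invariants} \label{sec:input}

We write $ff'$ for the concatenation of mapping cylinders, with $f$ on the left. We write $I_f$ for the CLF on $f$ with no critical points, which we call \emph{trivial}, and $\circ_h$ for horizontal gluing. A CLF with one critical point is \emph{elementary}. It is a 2-handle attached along a curve in a fiber, with framing $-1$ relative to the fiber. Let $t_c$ be the result of this surgery along $c$ in the identity cylinder, and define $f \cdot c$ by $f t_c f^{-1} = t_{f \cdot c}$. An elementary CLF runs from $f$ to $t_c f$ for some $f$ and $c$.

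Let $M_f$ be a semifree model for $\CFDA(f)$. We use the following facts.

\begin{enumerate}
\item[(B1)] The bimodule $M_f$ is graded by a set on which each group acts freely and transitively. There are equivalences $M_f \otimes M_{f'} \simeq M_{ff'}$ and $M_1 \simeq A_Z$. Tensoring with the invertible bimodule $\CFDD(1)$ takes $\CFDA(f)$ to $\CFDD(f)$. These equivalences, and those induced by Heegaard moves, are graded \cite[Sections 6--9]{LOT2}.

\item[(B2)] Under the pairing equivalences, the triangle map of a glued diagram is homotopic to the tensor product of the triangle map of one piece with the identity of the other \cite[Section 5]{LOT5}; see also \cite[Lemma 5.3]{Brown}.

\item[(B3)] For elementary $W$, the triangle map $F_W$ is independent of the diagram up to homotopy, and the map of $I_f \circ_h W \circ_h I_{f'}$ is homotopic to $\Id \otimes F_W \otimes \Id$. Here bimodules are identified by Heegaard moves and pairing equivalences \cite[Sections 4.3 and 5.2]{Brown}.

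\item[(B4)] The strand diagrams having multiplicity at least two somewhere span an acyclic differential ideal of $A_Z$ \cite[Section 4]{LOT2}.
\end{enumerate}

\section{Rigidity for CLF's with at most one critical point}

In this section we prove the following result. Its first part refines the rigidity theorem of \cite{HL}, and rests on a grading calculation from \cite{LOT3}.

\begin{theorem} \label{thm:rigid}
\leavevmode
\begin{enumerate}
\item The space of self-equivalences of $M_f$ in $\cB(Z,Z')$ is contractible.
\item Let $W$ be elementary, from $f$ to $f'$. There is a unique orbit $R$ in the product of the grading sets such that $F_W$ is a class in $\Ext^0_R(M_f, M_{f'})$. The component of $(R,F_W)$ in $\Map(M_f, M_{f'})$ is contractible.
\end{enumerate}
\end{theorem}

Tensoring with an invertible graded bimodule preserves the groups $\Ext_R^k$, and any two nonseparating curves are related by a diffeomorphism. By (B1)--(B3) we may therefore take $f = 1$, choose the circle $Z$ and the curve $c$, and calculate with the type $DD$ bimodules $X = \CFDD(1)$ and $Y = \CFDD(t_c)$.

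\subsection{A bordered Heegaard triple}

Let $Z$ be the split circle, with points $1, \ldots, 4g$, so that $\{1,3\}$ and $\{2,4\}$ are matched pairs. Draw the annulus $Z \times [-1,1]$ with the point $i$ at height $i$. Remove a small disk about each point $(i,0)$, and glue matched boundary circles by the reflection that exchanges top and bottom. The glued circles are the $\beta$ curves; let $\beta_1$ and $\beta_2$ belong to $\{1,3\}$ and $\{2,4\}$. The horizontal segments at the heights $i$ form a left and a right $\alpha$ arc for each pair, each meeting its $\beta$ curve once. This is the standard diagram for $X$. Its regions are the basepoint region $O_0 = O_{4g}$ and the octagons $O_i$ between the heights $i$ and $i+1$.

A generator $x$ assigns a letter $L$ or $R$ to each pair, recording the occupied arc. Its left idempotent consists of the pairs marked $R$, and its right idempotent consists of those marked $L$. We number the points so that strands descend in the left algebra and ascend in the right algebra. We write $\rho_{ij}$ and $\sigma_{ij}$ for the left and right chords with support $[i,j]$. The octagon $O_i$ contributes $\rho_{i,i+1} \otimes \sigma_{i,i+1}$ to the differential, and changes the letters at $i$ and $i+1$ from $L,R$ to $R,L$.

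Let $c$ run from the upper left of the circle at height 1 to the lower left of the circle at height 3, passing to the left of the circle at height 2. It is a closed curve. It crosses $\beta_1$ once, and it crosses the left arc of $\{2,4\}$ at a point $y'$. Let $\gamma_1$ be the resolution of $\beta_1 \cup c$ that joins the left part of $O_1$ to the right part of $O_2$. Call the joined region $Q$. Call the left part of $O_2$ and the right part of $O_1$ respectively $U$ and $V$. Let the other $\gamma_i$ be Hamiltonian translates of the $\beta_i$.

The curve $\gamma_1$ meets the arcs of $\{1,3\}$ in points $y^L$ and $y^R$, and forms a small triangle with $\beta_1$ and each of these arcs. Both triangles are positively oriented, as in the genus one triple for $\overline{\mathbb{CP}}{}^2$; for the other resolution both are negatively oriented. So our resolution has framing $-1$, and $(\alpha, \gamma)$ is a diagram for $Y$.

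Each generator $x$ of $X$ has a nearest generator $y(x)$ of $Y$, with the same letters. The remaining generators of $Y$ contain $y'$. The terms of $F_W$ with empty support are the maps $x \mapsto y(x)$, which count the small triangles. Every region meets the boundary, so no boundary in the morphism complex has such a term. Hence $F_W$ is not nullhomotopic.

Each $\beta_i$ and each $\gamma_i$ bounds modulo the $\alpha$ arcs and the boundary of the surface. It follows that every class of triangles is obtained from one fixed small triangle by splicing on a domain of $(\alpha, \beta)$ and a domain of $(\alpha, \gamma)$. By additivity of the index, $F_W$ has degree zero for the orbit $R$ of the pair of gradings of $(x, y(x))$, and this orbit does not depend on $x$. Morphisms homogeneous for distinct orbits are linearly independent in homology, so $R$ is unique.

\subsection{Degrees of morphisms}

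The morphism complexes are spanned by \emph{basic morphisms} $x \mapsto (a \otimes b) y$, where $a$ and $b$ are strand diagrams. Filter by the total length of the supports. By (B4), the basic morphisms in which $a$ or $b$ has a multiplicity greater than one span an acyclic subcomplex. We divide by it, so that \emph{all multiplicities of $a$ and $b$ are 0 or 1}.

We recall the gradings from \cite[Chapters 3 and 10]{LOT1}. Let $[a]$ be the support of $a$, and let $m([a],i)$ be its average multiplicity on the two sides of the point $i$. Put $\iota(a) = \mathrm{inv}(a) - m([a], S)$, where $S$ is the set of initial points. A horizontal strand contributes equally to both terms, and moving strands do not cross each other. Therefore
\begin{equation} \label{eq:iota}
-\iota(a) \geq \tfrac12 \, \#\{\text{moving strands of } a\}.
\end{equation}
For a domain $B$ from $x$ to $x'$, put $\mu(B) = e(B) + n_x(B) + n_{x'}(B)$, and let $[B]$ be its multiplicities along the two boundary circles.

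A basic endomorphism $x \mapsto (a \otimes b)x'$ of $X$ has a degree for the diagonal relation exactly when $([a],[b]) = [B]$ for some domain $B$ from $x$ to $x'$. The degree is then $\mu(B) - \iota(a) - \iota(b)$.

Similarly, a basic morphism $x \mapsto (a \otimes b) y$ has a degree for $R$ exactly when $([a],[b]) = [B_1] + [B_2]$. Here $B_1$ is a periodic domain of $(\alpha,\beta)$ at $x$, and $B_2$ is a domain of $(\alpha,\gamma)$ from $y(x)$ to $y$. The degree is then the integer
\begin{equation} \label{eq:deg}
\mu - \iota(a) - \iota(b), \qquad \text{where } \mu = \mu(B_1) + \mu(B_2) + m([B_2], \partial [B_1]).
\end{equation}
The last term is summed over both circles, with intervals oriented in the direction of the strands.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(1)]
Each octagon has $e = -1$, and has $n_x = \frac12$ for every $x$. So $\mu(B) = 0$ for every domain of $(\alpha, \beta)$. By \eqref{eq:iota}, no endomorphism of $X$ has negative degree, and those of degree zero are the maps $x \mapsto \epsilon_x x$. The octagons connect all generators of a given weight, so such a map is a cycle only if $\epsilon_x$ is constant. Thus $\Ext^0 = \F$ and $\Ext^{k} = 0$ for $k<0$.

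A self-equivalence covers an automorphism of the grading set. By (B1) this is multiplication by a central element $\lambda^n$. If $n \neq 0$, then the equivalence or its inverse is a class of negative degree, which is impossible. Now apply \eqref{eq:pi}.
\end{proof}

\begin{lemma} \label{lem:negative}
A basic morphism from $X$ to $Y$ of negative degree for $R$ has degree $-1$, and is one of the following:
\begin{align*}
x &\mapsto (1 \otimes \sigma_{13})\, y(x), \quad \text{where $x$ has the letter $L$ at $\{1,3\}$},\\
x &\mapsto (\rho_{13} \otimes 1)\, y(x), \quad \text{where $x$ has the letter $R$ at $\{1,3\}$}.
\end{align*}
\end{lemma}

\begin{proof}
We have $e(U) = 0$, $e(V) = -\frac12$ and $e(Q) = -\frac32$. The quadrants at the relevant intersection points lie in the following regions:
$$\begin{array}{c|c|c|c}
y^L & y^R & y' & \text{either point of } \gamma_2 \\ \hline
U,Q,O_3,O_0 & V,Q,O_3,O_0 & U,V,Q,Q & V,Q,O_3,O_4
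\end{array}$$
Let $B_2$ have multiplicities $u,v,q,n'$ on $U,V,Q,O_3$. Then $\frac12 e(B_2) + n_y(B_2)$ equals
$$\nu_L = \frac{u-q}{4}, \qquad \nu_R = \frac{v-q}{4}, \qquad \text{or} \qquad \nu' = \frac{u+v-n'}{4},$$
according to whether the generator $y$ contains $y^L$, $y^R$ or $y'$. The corner condition at $y'$ says that $2q-u-v$ is 1 if $y' \in y$, and is 0 otherwise.

Let $(l_1,l_2)$ and $(r_1,r_2)$ be the multiplicities of $a$ and $b$ on $[1,2]$ and $[2,3]$. Above the point 3 the two supports agree; let $n$ be their multiplicity on $[3,4]$. Put $m_i = l_i - r_i$. The periodic domain $B_1$ has multiplicities $j, j+k, k$ on $O_1, O_2, O_3$ for some integers $j$ and $k$. Comparing boundary multiplicities gives
$$k = r_2 - l_1, \quad q = l_1 - j, \quad u = l_2 - j - k, \quad v = r_1 - j, \quad n' = n-k.$$
Hence $\nu_L = m_2/4$, $\nu_R = -m_1/4$, $\nu' = (l_2 + r_1 - n - 2j)/4$, and $2q-u-v = m_1 - m_2$. Strands run in opposite directions on the two circles, so
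$$m([B_2], \partial[B_1]) = \tfrac12 j (m_1 - m_2) + \tfrac12 k (m_1 + m_2).$$
Recall that $\mu(B_1) = 0$. Let $s$ be the letter of $x$ at $\{1,3\}$.

Suppose first that $y' \in y$. Then $m_1 - m_2 = 1$, the terms in $j$ cancel, and
$$\mu = \nu_s + \tfrac14 (l_2 + r_1 - n) + \tfrac12 k (m_1 + m_2) \geq -\tfrac14 - \tfrac14 - \tfrac12 = -1,$$
because $|k| \leq 1$ and $|m_1 + m_2| = 1$. There is at least one moving strand. By \eqref{eq:iota} and \eqref{eq:deg} the degree is at least $-\frac12$, and so it is nonnegative.

Otherwise $y$ has a letter $s'$ at $\{1,3\}$, we have $m_1 = m_2$, and $\mu = \nu_s + \nu_{s'} + k m_1$. If $m_1 = 0$, then $\mu = 0$ and the degree is nonnegative. If $m_1 = \pm 1$, then $k = -m_1$, so that $\mu = -1 + \nu_s + \nu_{s'} \geq -\frac32$. An integer degree can then be negative only if $\mu = -\frac32$ and there is exactly one moving strand. The supports agree above 3, so this strand is $\sigma_{13}$ if $m_1 = -1$ and $\rho_{13}$ if $m_1 = 1$. The equality $\mu = -\frac32$ forces $s = s' = L$ in the first case and $s = s' = R$ in the second.
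\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(2)]
By \eqref{eq:pi} and Lemma \ref{lem:negative}, it suffices to show that the differential is injective in degree $-1$. Fix the letters at the pairs above 4. Write $x_{st}$ and $y_{st}$ for the generators with letters $s$ and $t$ at $\{1,3\}$ and $\{2,4\}$, and $e_{st}$ for the morphism in the lemma with source $x_{st}$.

The element $\sigma_{13}$ in $e_{LL}$ crosses a horizontal strand at 2. Resolving the crossing gives a term of $d e_{LL}$ from $x_{LL}$ to $y_{LL}$ with the same support. The same holds for $\rho_{13}$ in $e_{RR}$. The differentials of $X$ and $Y$ increase the support, so these two terms arise in no other way.

The octagon $O_3$ is present in both diagrams. Following $e_{LR}$ by it, and preceding $e_{RL}$ by it, gives the terms
$$x_{LR} \mapsto (\rho_{34} \otimes \sigma_{14})\, y_{RL} \qquad \text{and} \qquad x_{LR} \mapsto (\rho_{14} \otimes \sigma_{34})\, y_{RL}.$$
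Each of these can come only from composing some $e_{st}$ with $O_3$, as one sees from the supports, and the letters determine $e_{st}$ and the order of composition.

Thus each $d e_{st}$ contains a term which occurs in the differential of no other basic morphism of degree $-1$.
\end{proof}

From now on $F_W$ denotes the arrow $(R, F_W)$ of $\cB(Z,Z')$. The identifications in (B3) are graded and $R$ is unique, so (B3) holds for these arrows.

\section{A coherent cobordism map and uniqueness}

\subsection{Moduli of cornered Lefschetz fibrations}

We describe fibrations by their monodromy. A point of the space $\cL_{p,q}$, which we call a \emph{grid}, consists of the following data:
\begin{enumerate}
\item Real numbers $\xi_0 < \cdots < \xi_p$ and $\eta_0 < \cdots < \eta_q$. These define a rectangle, divided into cells by vertical and horizontal lines.
\item A finite set of critical values in the open cells.
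\item A pointed matched circle for each vertical line, and the monodromy of a CLF with these critical values, parametrized along the vertical lines by these circles.
\end{enumerate}
The monodromy in (3) assigns a mapping cylinder to each homotopy class of paths between vertical lines that avoid the critical values. It respects concatenation, and a small loop about a critical value gives a twist $t_c$ with $c$ nonseparating. We topologize $\cL_{p,q}$ as a covering space of the space of data (1) and (2).

The face maps erase a line, and discard the adjacent row or column if the line was outermost. This makes $\cL$ a bi-semisimplicial space. The components of $\cL_{1,0}$ are contractible and correspond to mapping cylinders. The components of $\cL_{1,1}$ are the moduli spaces $\cH(W)$. The inner face maps of $\cL_{2,1}$ and $\cL_{1,2}$ are horizontal and vertical composition.

\begin{definition} \label{def:lift}
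A \emph{coherent lift} is a morphism $\Phi \co \cL \to \cB$, in the $\infty$-category of bi-semisimplicial spaces, such that:
\begin{enumerate}
\item $\Phi$ takes each pointed matched circle to itself,
\item $\Phi$ takes each mapping cylinder $f$ to a bimodule equivalent to $M_f$, and
\item $\Phi$ takes each trivial CLF to an equivalence, and each elementary CLF $W$ to an arrow equivalent to $F_W$.
\end{enumerate}
The space of coherent lifts is the corresponding union of components of $\Map(\cL, \cB)$.
\end{definition}

\subsection{The space of decompositions}

Call a grid \emph{fine} if each cell contains at most one critical value. The fine grids form a union of components of $\cL_{p,q}$. Each such component is a sheet over a convex set of data (1) and (2), and so it is contractible.

Let $\cE$ be the $\infty$-category of elements of $\cL$. Its objects are grids, and a morphism $x \to y$ is a face of $y$ together with a path from that face to $x$. Let $\cF \subset \cE$ be the full subcategory of fine grids.

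\begin{lemma} \label{lem:cofinal}
For each grid $x$, the $\infty$-category of morphisms $x \to y$ with $y$ fine is weakly contractible. That is, $\cF$ is cofinal in $\cE$.
\end{lemma}

\begin{proof}
Let $x \in \cL_{p,q}$. Discarding the part of $y$ outside the rectangle of the given face defines a functor with a natural transformation to the identity. We may therefore restrict to faces that erase only inner lines.

Let $\cR$ be the following ordinary category. An object is a component $U$ of fine grids, together with a choice of inner lines whose erasure leaves $p$ columns and $q$ rows. A morphism $U' \to U$ erases some of the chosen lines and carries $U'$ into $U$. The homotopy type we want is that of the homotopy fiber over $x$ of
\begin{equation} \label{eq:hocolim}
\hocolim_{U \in \cR} U \longrightarrow \cL_{p,q}.
\end{equation}
We will show that this map is a weak equivalence.

Let $V_U \subset \cL_{p,q}$ be the image of $U$. In a point of $V_U$, the cell of the fine grid that held a given critical value is determined by the ranks of its two coordinates. With the critical values labelled in this way, the allowed positions are cut out by strict linear inequalities. So $V_U$ is a sheet over an open convex set, and $U \to V_U$ is a map of contractible spaces. By Lurie's form of the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, the map \eqref{eq:hocolim} is a weak equivalence provided that, for each $z \in \cL_{p,q}$, the full subcategory $\cR_z$ of those $U$ with $z \in V_U$ is weakly contractible.

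The lines and critical values of $z$ cut the two sides of its rectangle into open intervals, which we call gaps. An object of $\cR_z$ amounts to a finite, possibly empty, word of new lines in each gap, such that the resulting grid is fine. A vertical line is labelled by a parametrization of the fibration over its gap. Morphisms delete letters. Choose one letter for each gap, and let $P \co \cR_z \to \cR_z$ append these letters to all the words. Deleting the new letters is a natural transformation from $P$ to the identity. The new letters alone give a fine grid, so deleting the old letters is a natural transformation from $P$ to a constant functor. Hence $\cR_z$ is weakly contractible.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a grid $x \in \cL_{p,q}$ write $\cB(x) = \cB_{p,q}$. A presheaf is the colimit of the representable presheaves over it. Together with Lemma \ref{lem:cofinal} and \cite[Theorem 4.1.3.1]{HTT}, this gives
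$$\Map(\cL, \cB) \simeq \lim_{x \in \cE^{\mathrm{op}}} \cB(x) \simeq \lim_{y \in \cF^{\mathrm{op}}} \cB(y).$$

For a fine grid $y$, let $\Theta(y) \subset \cB(y)$ consist of the arrays whose circles, bimodules and arrows are those prescribed by Definition \ref{def:lift} for the lines, edges and cells of $y$. By Theorem \ref{thm:rigid}, the space of bimodules equivalent to $M_f$ is contractible. So is the space of arrows equivalent to its identity, or to a given $F_W$. The space $\Theta(y)$ is a product of iterated homotopy fiber products of these spaces, and hence it is contractible.

Suppose that a face of $y$ is again fine. Each cell of the face is glued from cells of $y$, all but at most one of which are trivial. By (B1) and (B3), the face map carries $\Theta(y)$ into the corresponding space for the face. So $\Theta$ is a subfunctor on $\cF^{\mathrm{op}}$. A morphism $\cL \to \cB$ is a coherent lift exactly when it takes each fine $y$ into $\Theta(y)$. The space of coherent lifts is therefore $\lim_{\cF^{\mathrm{op}}} \Theta$, which is contractible.

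A coherent lift gives a map $\cH(W) \to \Map(M_f, M_{f'})$. It is canonical up to homotopy, because the lift and the identifications of the two bimodules are contractible choices. Since $\cH(W)$ is connected, the map lands in the simplicial vector space of a single relation $R$. Extending linearly gives a chain map $C_*(\cH(W);\F) \to \Hom_R^{-*}(M_f,M_{f'})$. We let $\Phi_k$ be the induced map on homology, followed by forgetting the grading.

The face maps of $\cL_{1,2}$ and $\cL_{2,1}$ show that vertical and horizontal composition correspond, up to homotopy, to composition and tensor product on the mapping spaces. Composition is bilinear, and a tensor product is the composition of the two linear operations $\phi \mapsto \phi \otimes \Id$ and $\phi \mapsto \Id \otimes \phi$. The product formulas follow by the Eilenberg--Zilber theorem. Since every CLF is a composition of trivial and elementary ones, $\Phi_0$ recovers $F_W$.
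\end{proof}

\section{Calculating the invariants}

We now prove Theorem \ref{thm:nonzero}, beginning with the extremal weights. There the unit $\F \to A_Z$ is a quasi-isomorphism \cite{LOT2}, so we may regard bimodules as complexes of vector spaces. Replacing a complex by its homology respects tensor products and identifies homotopic maps. Applied to a coherent lift, it yields a coherent lift that is constant on each $\cH(W)$. By uniqueness, $\Phi_k = 0$ for $k \geq 1$.

In the rest of this section $0 < w < 2g$.

\subsection{Reduction to genus one} \label{sec:reduce}

We will need only part of the structure. Parametrize both vertical edges by the split circle. A \emph{weak lift} is a morphism of semisimplicial spaces $\cL_{1,\bullet} \to \cB_{1,\bullet}$ on these CLF's, with values in ungraded bimodules, that satisfies the ungraded forms of conditions (2) and (3) in Definition \ref{def:lift}. It defines maps $\Phi_k$ that take vertical products to compositions. We will prove the nonvanishing for every weak lift.

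Let $A$ be the torus algebra of weight one. Choose an idempotent $\varepsilon$ consisting of $w-1$ of the $2g-2$ pairs above the point 4. There is an inclusion $A \to A_Z$ given by $a \mapsto a \otimes \varepsilon$, and a projection $A_Z \to A$ that kills all other strand diagrams \cite[Section 3.4]{LOT2}. Let $\Pi$ be the dg functor on bimodules that restricts the right action along the inclusion and induces the left action along the projection.

Extend genus one mapping cylinders and CLF's to genus $g$ by the identity. As diagrams and triples, use boundary sums with the standard ones for the identity. A curve that contributes after applying $\Pi$ has multiplicity zero on every boundary interval outside $[1,4]$, and hence in every region that meets such an interval. It is therefore a curve in the genus one diagram, together with constant strips or small triangles. So $\Pi$ carries $M_f$ and $F_W$ to their genus one counterparts, and it carries a weak lift in genus $g$ to a weak lift in genus one. As $\Pi$ is linear, it suffices to treat $g = w = 1$.

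\subsection{Solid tori and a cubic curve}

Give $A$ a $\mathbb{Z}$-grading in which the chords $\rho_{12}$ and $\rho_{34}$ have degree 0 and $\rho_{23}$ has degree 1. We call this the \emph{internal degree}; it is different from the grading of Section 2. Let $a$ and $b$ be the two standard curves. The solid tori in which they bound have type $D$ modules $S_a$ and $S_b$, each with one generator, and with differentials $\rho_{13}$ and $\rho_{24}$.

Each of $\End^*(S_a)$ and $\End^*(S_b)$ is an exterior algebra on a class of degree 1. The space $\Hom^*(S_a,S_b)$ is spanned by $\rho_{12} + \rho_{34}$ in degree 0, and $\Hom^*(S_b,S_a)$ is spanned by $\rho_{23}$ in degree 1. Both compositions of these two classes are nonzero. Lekili and Perutz \cite[Introduction and Part I]{LP} prove that, over any field, a two-object $A_\infty$ category with this cohomology is quasi-equivalent to the subcategory $\{\cO, \cO_p\}$ of $\Perf(D)$. Here $D$ is a Weierstrass cubic, $p$ is its point at infinity, and the two sheaves split-generate $\Perf(D)$. We therefore identify $\Perf(D)$ with the thick subcategory generated by $S_a = \cO$ and $S_b = \cO_p$. Its Serre functor is $[1]$. We will not need to know which cubic occurs.

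For an object $S$, let $K_S = \Hom^*(S,-) \otimes S$ and $T_S = \Cone(K_S \to \Id)$, and let $\kappa \co \Id \to T_S$ be the natural map. For $S = S_a$ or $S_b$ we regard these as $A$-bimodules.

\begin{lemma} \label{lem:twist}
For $c \in \{a,b\}$, Brown's map $M_1 \to M_{t_c}$ is equivalent, as an ungraded arrow, to $\kappa \co \Id \to T_{S_c}$.
\end{lemma}

\begin{proof}
By (B2) and the exact sequence of solid tori in \cite[Section 11.2]{LOT1}, the cone of Brown's map is the bimodule of surgery on $c$ with the fiber framing. This manifold is a connected sum of two solid tori in which $c$ bounds, so its bimodule is $K_{S_c}$ by the duality theorem of \cite{LOT4}. Thus $M_{t_c}$ is the cone of a map $e \co K_{S_c} \to \Id$. The class of $e$ is an element of the local algebra $\End^*(S_c)$. If $e$ were not a unit, then $M_{t_c} \otimes S_c$ would be the direct sum of $S_c$ and a nonzero module. But $M_{t_c} \otimes S_c \simeq S_c$ is indecomposable. So $e$ is the evaluation map, up to an automorphism of $K_{S_c}$.
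\end{proof}

Write each mapping class $f$ as a word in $t_a^{\pm1}$ and $t_b^{\pm1}$. This gives a bimodule $T_f$ with an internal grading, equivalent to $M_f$ as an ungraded bimodule. Since $A$ has a finite bimodule resolution, we may take $T_f$ to be semifree and finite dimensional. Every ungraded map between these bimodules is then a finite sum of homogeneous maps.

Each $T_f$ restricts to an autoequivalence of $\Perf(D)$, which depends only on $f$ by the braid relation \cite{ST}. For $c = f \cdot a$ put $S_c = T_f S_a$; this is well-defined up to shift. Its rank and degree give the slope of $c$, so it determines $c$. For example, the curves $t_b^n \cdot a$ correspond to the line bundles $\cO(np)$. We write $T_c = T_{S_c}$, which is the restriction of $T_{t_c}$.

\begin{lemma} \label{lem:curves}
Let $S$ and $S'$ be shifts of $S_c$ and $S_{c'}$, where $c \neq c'$. Then $\Hom^*(S,S')$ lies in a single degree. If $\Hom^0(S,S') \neq 0$, then after applying some $T_f$ and a shift, $S' = \cO$ and $S$ is an iterated extension of copies of $\cO(-p)$ and $\cO$.
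\end{lemma}

\begin{proof}
Call a pair of these objects $(P,P')$ adjacent if $\Hom^*(P,P') = \F$, in degree zero. The nonsplit extension $P \to P'' \to P'$ is then both $T_{P'}P$ and $T_P^{-1}P'$. Since $T_P P \simeq P$ and $T_{P'}P' \simeq P'$, the pairs $(P,P'')$ and $(P'',P')$ are again adjacent. Starting from the pairs $(\cO(np), \cO((n+1)p))$, we reach every finite slope. So for $c \neq b$, a shift of $S_c$ is a vector bundle, and is an iterated extension of $\cO(np)$ and $\cO((n+1)p)$ for some $n$.

We may assume that $S' = \cO_p$, and the first claim follows. If $\Hom^0(S,S') \neq 0$, then $S$ is itself such a bundle, and hence is an iterated extension of $\cO(np)$ and $\cO_p$. The functor $T_{\cO(-p)}^{-1} T_b^{-n-1}$ takes these two objects to $\cO(-p)$ and $\cO$.
\end{proof}

Let $\Nat^*$ denote the cohomology of the complex of derived natural transformations between endofunctors of $\Perf(D)$, with its internal grading.

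\begin{lemma} \label{lem:nat}
We have $\Nat^0(\Id,\Id) = \F$. If $T$ is $\Id$, $T_c$ or $T_c T_{c'}$, then $\Nat^n(\Id,T) = 0$ for $n < 0$.
\end{lemma}

\begin{proof}
The group $\Nat^*(\Id,\Id)$ is $\Ext^*_{D \times D}(\cO_\Delta, \cO_\Delta)$ \cite{Toen}, which proves the claims for $\Id$. By Serre duality and the Yoneda lemma,
$$\Nat^*\bigl(\Id, \Hom^*(S,-) \otimes S'\bigr) = \Hom^{*-1}(S,S').$$
The functor $T_c T_{c'}$ is filtered by $\Id$, $K_{S_c}[1]$, $K_{S_{c'}}[1]$ and $K_{S_c} K_{S_{c'}}[2]$, and $T_c$ is filtered by the first two of these. The second and third contribute $\End^*(S_c)$ and $\End^*(S_{c'})$. The fourth contributes
$$\Hom^*(S_c,S_{c'}) \otimes \Hom^*(S_{c'},S_c)[1].$$
If $c \neq c'$, this lies in degree zero by Lemma \ref{lem:curves} and Serre duality. If $c = c'$, its only class of negative degree is $1 \otimes 1$, which the connecting map sends to the nonzero class $(1,1)$.
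\end{proof}

\subsection{Loops of Hurwitz moves}

A vertical composition of elementary CLF's $e_1, \ldots, e_n$ determines a point of $\cH(W)$. A Hurwitz move is a path that exchanges the heights of two consecutive critical values. It replaces
$$f \to t_{c'} f \to t_c t_{c'} f \qquad \text{by} \qquad f \to t_c f \to t_{t_c \cdot c'} t_c f,$$
or the reverse. A weak lift assigns a chain map $\Phi(e)$ to each elementary CLF, and assigns to each move a homotopy $G$ between the two compositions. For a loop $\gamma$ of Hurwitz moves, compatibility with vertical composition gives
\begin{equation} \label{eq:loop}
\Phi_1(\gamma) = \sum_{\text{moves}} \Phi(e_n) \cdots \Phi(e_{i+2}) \, G \, \Phi(e_{i-1}) \cdots \Phi(e_1).
\end{equation}

There is a homogeneous version of this sum on $\Perf(D)$. Use the maps $\kappa \co T_f \to T_c T_f$ in place of the $\Phi(e)$. The two compositions in a move are homotopic, by naturality of $\kappa$ and the identity $T_c T_{c'} T_c^{-1} \simeq T_{t_c \cdot c'}$. By Lemma \ref{lem:nat}, the identifications of functors are unique, and a homotopy of internal degree $-1$ is unique up to a boundary. So the sum is a well-defined class
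$$h(\gamma) \in \Nat^{-1}(T_f, T_{f'}).$$
By the same uniqueness, gluing trivial CLF's to the sides of $\gamma$ composes $h(\gamma)$ with the corresponding functors.

\begin{lemma} \label{lem:leading}
Let the $\Phi(e)$ be any chain maps equivalent, as ungraded arrows, to Brown's maps, and let the $G$ be any homotopies. The restriction of the sum \eqref{eq:loop} to $\Perf(D)$ is $h(\gamma)$ plus classes of internal degree at least 0.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:twist} and (B3), each $\Phi(e)$ is $\kappa$ composed with ungraded automorphisms of its source and target. By Lemma \ref{lem:nat}, such an automorphism restricts to the identity plus classes of positive degree. Changing $\Phi(e)$ by a boundary, and adjusting the homotopies to match, does not change the class of the sum. So we may assume that $\Phi(e)$ is $\kappa$ plus terms of positive degree. The components of $G$ of degree less than $-1$ are then cycles. They are boundaries by Lemma \ref{lem:nat}, and we may discard them. The component of degree $-1$ is a homotopy of the kind that defines $h(\gamma)$.
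\end{proof}

\subsection{A loop with four critical points}

Let $\Sigma$ be the blowup of $\mathbb{P}^2$ at $p$, and let $i \co D \to \Sigma$ be the proper transform. Let $H$ be the class of a line, $E$ the exceptional curve, and $P = H - E$ the fiber of the ruling $\Sigma \to \mathbb{P}^1$. Then $D$ has the anticanonical class $2H + P$, and
$$i^*\cO(mH + nP) = \cO((3m+2n)p).$$
In particular $i^*\cO(D) = \cO(8p)$, and the line bundle $\Lambda = \cO(H - 3E)$ is trivial on $D$. Consider the full exceptional collection
$$\bN = \bigl(\cO, \ \cO(P), \ \cO(H), \ \cO(H+P)\bigr).$$
It restricts to the objects of the curves $c_1, c_2, c_3, c_4$ of slopes $0,2,3,5$. Let $W_0$ be the CLF from $1$ to $\varphi = t_{c_1} t_{c_2} t_{c_3} t_{c_4}$ with these vanishing cycles.

For an exceptional pair $(N,N')$, Serre duality gives $\Hom^*(N, N'(-D)) = 0$. Therefore
\begin{equation} \label{eq:restrict}
\Hom^*(N,N') \cong \Hom^*(i^*N, i^*N').
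\end{equation}
Write $L_N = \Cone(\Hom^*(N,-) \otimes N \to \Id)$ on $\Perf(\Sigma)$. By \eqref{eq:restrict}, the mutation $(N,N') \mapsto (L_N N', N)$ restricts to a Hurwitz move on the curves.

Up to shifts, mutations take $\bN$ to its tensor product with any line bundle. Indeed, one mutation in each of the first and last pairs gives $\bN \otimes \cO(P)$. Mutating the first object of a full collection through the others tensors it with $\cO(D)$ \cite{Bondal}. Doing this twice gives
$$\bigl(\cO(H), \ \cO(H+P), \ \cO(2H+P), \ \cO(2H+2P)\bigr),$$
and one more mutation in the last pair gives $\bN \otimes \cO(H)$. Choose mutations from $\bN$ to $\bN \otimes \Lambda$. Since $i^*\Lambda$ is trivial, the corresponding Hurwitz moves form a loop $\gamma_0$ in $\cH(W_0)$.

\begin{lemma} \label{lem:loop}
We have $T_\varphi \cO \simeq \cO(-8p)[2]$. The value of $h(\gamma_0)$ on $\cO$ is the class of an extension
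$$0 \to \cO(-8p) \to \mathcal{V} \to \cO \to 0,$$
where $\mathcal{V}$ is also an extension of $\cO(-6p)$ by $\cO(-2p)$. In particular, this value is nonzero.
\end{lemma}

\begin{proof}
We first describe a product of twists in terms of a subcategory; compare \cite[Section 4]{HS}. For an exceptional collection $\bN' = (N_1, \ldots, N_r)$, put $L_{\bN'} = L_{N_1} \cdots L_{N_r}$ and $T_{\bN'} = T_{i^*N_1} \cdots T_{i^*N_r}$. Let $J$ be the identity in the first case and $i^*$ in the second. Expanding the cones and using \eqref{eq:restrict}, we find that each functor takes an object $S$ to the cone of
$$\bigoplus_{j_0 < \cdots < j_s} \Hom^*(J N_{j_s}, S) \otimes \Hom^*(N_{j_{s-1}}, N_{j_s}) \otimes \cdots \otimes \Hom^*(N_{j_0}, N_{j_1}) \otimes J N_{j_0}[s] \longrightarrow S.$$
The source is a normalized bar complex. The map is the counit of the adjunction between the restriction of $J$ to the subcategory generated by $\bN'$ and its right adjoint. Applying $i^*$ to the first bar complex maps it to the second. Hence the natural map $\kappa \co \Id \to T_{\bN'}$, evaluated on restrictions, factors as
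\begin{equation} \label{eq:factor}
i^* \longrightarrow i^* L_{\bN'} \longrightarrow T_{\bN'}\, i^*.
\end{equation}
Up to equivalence, the two functors, the map $\kappa$ and this factorization depend only on the subcategory generated by $\bN'$.

If $\bN'$ is full then $L_{\bN'} \simeq 0$, so \eqref{eq:factor} is a nullhomotopy $\nu_{\bN'}$ of $\kappa\, i^*$. In this case $T_{\bN'} = \Cone(i^* i_* \to \Id)$, and $\nu_{\bN'}(N)$ is given by the splitting $i^*N \to i^* i_* i^* N$ that comes from the unit. The resolution $\cO(-D) \to \cO$ of $i_*\cO_D$ now gives $T_\varphi \cO \simeq \cO(-8p)[2]$.

A mutation does not change the subcategory generated by the pair involved. It therefore gives an equivalence between the two products of two twists, and a homotopy between their maps $\kappa$, compatible with \eqref{eq:factor}. By Lemma \ref{lem:nat}, these are the equivalence and the homotopy used to define $h$. Composing with the remaining factors, we see that each term of the sum for $h(\gamma_0)$ carries the nullhomotopy of one collection to that of the next. Thus $h(\gamma_0)\, i^* = \nu_{\bN} - \nu_{\bN \otimes \Lambda}$. Tensoring with $\Lambda$ identifies $\nu_{\bN \otimes \Lambda}(\cO_\Sigma)$ with $\nu_{\bN}(\Lambda^{-1})$, and so
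$$h(\gamma_0)(\cO_D) = \nu_{\bN}(\cO_\Sigma) - \nu_{\bN}(\Lambda^{-1}) \in H^1(D, i^*\cO(-D)).$$

This is the difference between the splittings of $i^* i_* \cO_D$ given by the two resolutions $\cO(-D) \to \cO$ and $\Lambda^{-1}(-D) \to \Lambda^{-1}$. Extend the trivialization of $i^*\Lambda^{-1}$ locally to maps $u_\alpha \co \Lambda^{-1} \to \cO$. These are local chain maps between the resolutions, and on overlaps they are homotopic by $u_\alpha - u_\beta \co \Lambda^{-1} \to \cO(-D)$. The difference of the splittings is therefore the \v{C}ech cocycle $(u_\alpha - u_\beta)|_D$.

To compute it, write the Weierstrass equation near $p$ as $zu = x^3$, where $u$ is a unit and $z = 0$ is the tangent line. In the chart $z = xv$ of the blowup, $D$ has equation $s = vu - x^2$. The curve $E$ is $x = 0$, and the proper transform $\ell$ of the tangent line is $v = 0$. We have $\Lambda = \cO(\ell - 2E)$. This divisor meets $D$ only at $p$, where it has the equation
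$$\frac{vu}{x^2} = 1 + \frac{s}{x^2}.$$
So the cocycle is the principal part $s/x^2$ at $p$. Here $s$ generates $i^*\cO(-D) = \cO(-8p)$ near $p$, and $x$ is a local coordinate on $D$, so the pole has order exactly two.

This principal part is a surjection $\cO \to \cO(-6p)/\cO(-8p)$, and $\mathcal{V}$ is the fiber product of $\cO$ and $\cO(-6p)$ over that quotient. Hence $\mathcal{V} \to \cO(-6p)$ is surjective, with kernel $\cO(-2p)$. It follows that $\mathcal{V}$ has no sections, so the first extension does not split.
\end{proof}

Lemmas \ref{lem:leading} and \ref{lem:loop} show that the sum \eqref{eq:loop} for $\gamma_0$ is nonzero for every choice of homotopies. In particular the homotopies cannot all be zero. With Section \ref{sec:reduce}, this proves that Brown's maps have no strictly invariant representatives.

\subsection{Products of loops}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
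We construct vertically composable loops $\gamma_1, \ldots, \gamma_k$, each with four critical points, whose composition runs from $1$ to some $f_k$. We require that the map
$$u_k = \bigl(h(\gamma_k) \cdots h(\gamma_1)\bigr)(\cO) \co \cO \longrightarrow T_{f_k}\cO[-k]$$
be nonzero, and that its source and target belong to different curves. For $k=1$, take $\gamma_1 = \gamma_0$ and use Lemma \ref{lem:loop}.

Suppose that $u_k$ has been constructed. By Lemma \ref{lem:curves}, there is a mapping class $f$ such that $T_f$, followed by a shift, takes $u_k$ to a nonzero map $u \co S \to \cO$, with $S$ an iterated extension of $\cO(-p)$ and $\cO$. Put
$$\gamma_{k+1} = I_{f^{-1}} \circ_h \gamma_0 \circ_h I_{f f_k}.$$
The same functor takes $u_{k+1}$ to the composition
$$S \xrightarrow{\ u \ } \cO \xrightarrow{\ h(\gamma_0) \ } \cO(-8p)[1].$$
If this were zero, $u$ would lift to a nonzero map $S \to \mathcal{V}$. But there are no nonzero maps from $\cO(-p)$ or $\cO$ to $\cO(-2p)$ or $\cO(-6p)$, so $\Hom^0(S, \mathcal{V}) = 0$. Thus $u_{k+1} \neq 0$. Its source has slope in $[-1,0]$ and its target has slope $-8$, which completes the induction.

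The vertical product of $\gamma_1, \ldots, \gamma_k$ is a $k$-dimensional torus of CLF's with $4k$ critical points. For any weak lift, its invariant is $\Phi_1(\gamma_k) \cdots \Phi_1(\gamma_1)$. By Lemma \ref{lem:leading}, the restriction of this class to $\Perf(D)$ has $h(\gamma_k) \cdots h(\gamma_1)$ as its component of internal degree $-k$. That component is nonzero, because $u_k$ is.
\end{proof}

\section{Further remarks}

The genus one classes of Section 5 remain nonzero after filling both corners with solid tori. Indeed, the class of the $k$-dimensional torus takes the identity of $\Hom^*(S_a,S_a) = \widehat{HF}(S^1 \times S^2)$ to $u_k$, which lies in $\widehat{HF}$ of a lens space.

Our families consist of Lefschetz fibrations with nonseparating vanishing cycles and distinct critical values. One would like to replace $\cH(W)$ by the classifying space of the diffeomorphism group of an arbitrary cobordism with corners. We have not proved that this is possible; our method would require an analogue of Lemma \ref{lem:cofinal} for handle decompositions in families of every dimension. Section 5 does constrain any such theory. If it extends Brown's maps and is coherent under vertical composition, then it restricts to a weak lift, and so its invariants are nonzero in every dimension.

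\end{document}
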